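\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\statement}[1]{\parbox{0.84\textwidth}{\centering #1}}

\begin{document}

\title{Percolation and connected annuli on roughly transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
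\maketitle

\begin{abstract}
Candellero and Teixeira studied site percolation, possibly dependent, on roughly transitive graphs with polynomial growth and isoperimetric dimension greater than one.
They proved that at high density there is a unique infinite cluster and that finite clusters have light tails.
We give a short and self-contained proof of their theorem.
It rests on one geometric fact: an annulus with radii $r<R$ has only one crossing component once $R/r$ exceeds a large multiple of $\log R$.
A cutset between two large connected sets therefore has no isolated pieces, and a simple recursion shows that closed sets of this kind are rare.
The proof also weakens the hypotheses on the graph and on the decay of dependence.
\end{abstract}

\section{Introduction}

A basic question about the percolation model of Broadbent and Hammersley \cite{BH57} is whether an infinite open cluster survives when a small proportion of the vertices is closed.
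On $\mathbb{Z}^d$ one answers it by counting contours, which uses both the geometry of the lattice and the independence of the states.

Candellero and Teixeira \cite{CT} answered the question in a setting where the graph is only approximately homogeneous and the states are only approximately independent.
Their theorem also gives uniqueness of the infinite cluster and a bound on the finite ones.
The purpose of this article is to prove all of it by a simpler argument, which uses no outside results.

\subsection{Graphs under consideration}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite simple graph.
We write $d$ for its distance, $B(x,r)=\{y: d(x,y)\le r\}$ for its balls and $S(x,r)=\{y:d(x,y)=r\}$ for its spheres.

For $\kappa\ge1$, a map $\phi:V\to V$ is a \emph{$\kappa$-rough isometry} if every vertex is within distance $\kappa$ of $\phi(V)$ and
\begin{equation}\label{e:rough}
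  \tfrac1\kappa\, d(x,y)-1<d\big(\phi(x),\phi(y)\big)\le\kappa\, d(x,y)\qquad\text{for all }x,y\in V.
\end{equation}
The graph is \emph{$\kappa$-roughly transitive} if any vertex can be sent to any other by such a map.
Increasing $\kappa$ preserves this property, so we take $\kappa$ to be an integer.

\begin{Definition}
Let $c_u,d_u,c_i>0$ and $d_i>1$.
The graph has \emph{polynomial growth} $\V(c_u,d_u)$ if $|B(x,r)|\le c_ur^{d_u}$ for all $x\in V$ and $r\ge1$.
It satisfies the \emph{isoperimetric inequality} $\I(c_i,d_i)$ if every finite $A\subseteq V$ is joined to its complement by at least $c_i|A|^{(d_i-1)/d_i}$ edges.
\end{Definition}

Under these two conditions the growth is \emph{superlinear}, in the sense that
\begin{equation}\label{e:superlinear}
  \limsup_{n\to\infty}\ \inf_{x\in V}\frac{|B(x,n)|}{n}=\infty .
\end{equation}
Indeed, degrees are at most $c_u$, so $\I(c_i,d_i)$ applied to $B(x,t)$ gives $c_u|S(x,t)|\ge c_i\,t^{(d_i-1)/d_i}$, and we sum over $t\le n$.
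This is our only use of isoperimetry.

\subsection{Main result}

Let $p_c(G)$ be the infimum of those $p$ for which an infinite open cluster appears with positive probability when vertices are opened independently with probability $p$.
Benjamini and Schramm \cite[Question~2]{BS96} asked whether $\I(c_i,d_i)$ forces $p_c(G)<1$.
The following case is \cite[Theorem~1.5]{CT}.

\begin{Theorem}\label{t:bernoulli}
A roughly transitive graph of polynomial growth that satisfies $\I(c_i,d_i)$ with $d_i>1$ has $p_c(G)<1$.
\end{Theorem}

The full result concerns an arbitrary law $\P$ on $\{0,1\}^V$, with coordinates $(Y_x)_{x\in V}$.
A vertex $x$ is \emph{open} if $Y_x=1$ and \emph{closed} otherwise.
We write $\C_z$ for the open cluster of $z$, which is empty if $z$ is closed.
Dependence is measured as in \cite{CT}.

\begin{Definition}
The law $\P$ satisfies the \emph{decoupling inequality} $\D(\alpha,c_\alpha)$ if
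\[
  \P(\mathcal G\cap\mathcal G')\le\big(\P(\mathcal G)+c_\alpha r^{-\alpha}\big)\,\P(\mathcal G')
\]
whenever $x\in V$, $r\ge1$, $\mathcal G\in\sigma(Y_z:d(x,z)\le r)$ and $\mathcal G'\in\sigma(Y_z:d(x,z)\ge2r)$.
\end{Definition}

\begin{Theorem}\label{t:main}
Let $G$ be $\kappa$-roughly transitive and satisfy $\V(c_u,d_u)$.
Assume $\I(c_i,d_i)$ with $d_i>1$, or only \eqref{e:superlinear}.
Let $\P$ satisfy $\D(\alpha,c_\alpha)$ with $\alpha>d_u$.
There are $p_*<1$ and $c,C>0$, depending only on $\kappa,c_u,d_u,\alpha,c_\alpha$, such that if $\inf_x\P[Y_x=1]>p_*$, then almost surely there is exactly one infinite open cluster, and
\begin{equation}\label{e:tail}
  \P\big[v<|\C_z|<\infty\big]\le C\exp\big\{-c(\log v)^{3/2}\big\}\qquad\text{for all }z\in V,\ v\ge1 .
\end{equation}
In particular, $v^\theta\,\P[v<|\C_z|<\infty]\to0$ as $v\to\infty$, for every $\theta>0$.
\end{Theorem}

Product measures satisfy $\D(\alpha,1)$ for every $\alpha$, so Theorem~\ref{t:main} contains Theorem~\ref{t:bernoulli}.
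Its subcritical counterpart, a version of \cite[Theorem~1.9]{CT}, comes from the same recursion.

\begin{Theorem}\label{t:sub}
Assume $\V(c_u,d_u)$ and $\D(\alpha,c_\alpha)$ with $\alpha>d_u$.
There are $p_{**},c,C>0$, depending only on these four parameters, such that if $\sup_x\P[Y_x=1]<p_{**}$, then $\P[|\C_z|>v]\le C\exp\{-c(\log v)^{3/2}\}$ for all $z\in V$ and $v\ge1$.
\end{Theorem}

\begin{Remark}
Theorem~\ref{t:main} implies the main theorem of Candellero and Teixeira, \cite[Theorem~1.8]{CT}, in full.
\begin{enumerate}[\quad a)]
\item Their hypothesis is $\alpha>\alpha_*=2d_u^2d_i/(d_i-1)-d_l/2$, where $d_l\le d_u$ is the exponent in a lower bound on the volume of balls.
Since $d_u\ge1$, we have $\alpha_*>2d_u^2-d_u/2>d_u$.
\item Here $p_*$ does not depend on $c_i$ or $d_i$, and the same $p_*$ works for every $\theta$.
\end{enumerate}
\end{Remark}

\subsection{Transitive graphs}

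Since Theorem~\ref{t:main} needs only \eqref{e:superlinear}, the next statement follows at once, without Gromov's theorem and without proving an isoperimetric inequality (compare \cite[Corollary~1.11]{CT}).

\begin{Corollary}
A transitive graph whose growth is polynomial and superlinear has $p_c(G)<1$.
\end{Corollary}

\paragraph{Previously known results}

The work \cite{CT} builds on Teixeira \cite{Tei}, who assumed a stronger, local isoperimetric inequality and no transitivity.
For transitive graphs of polynomial growth, structure theory gives connectivity properties of cutsets and a detailed picture of independent percolation; see \cite{BB,CMT}.

For independent percolation the question of Benjamini and Schramm has since been settled.
The case $d_i>4$ is due to Duminil-Copin, Goswami, Raoufi, Severo and Yadin \cite{DGRSY}, and the case $d_i>2$ to Easo, Severo and Tassion \cite{EST}.
The general case was obtained in 2026 in the AI-produced notes \cite{Cut}, which count minimal cutsets by a variant of Karger's contraction algorithm.
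We rely on the account of these notes given by Hartarsky, Severo and Teixeira \cite{HST}, who extend the result to weighted graphs.

For the inequality $p_c<1$ alone, the contraction argument is short and far more general than ours, and we do not claim to improve on it.
It does not give Theorem~\ref{t:main}, however.
A Peierls estimate needs a given set of $n$ vertices to be closed with probability at most $\delta^n$ for a small $\delta$, which is not among the hypotheses.
Moreover, uniqueness can fail under isoperimetry and polynomial growth alone, as on two copies of $\mathbb Z^2$ joined by an edge.
The only earlier proof of the dependent theorem that we know is the one in \cite{CT}.

\subsection{Idea of the proofs}

The proof in \cite{CT} renormalizes the event that two large connected sets are not joined by an open path.
It shows that this event cascades to many places at the previous scale, and then builds the infinite cluster by gluing open paths along a ray.
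We look instead at the closed cutset itself, in three steps.
\begin{enumerate}[\quad a)]
\item Scale after scale, erase each closed vertex that has no surviving closed vertex in a certain annulus around it.
A vertex is very unlikely to survive $k$ rounds (Lemma~\ref{l:erase}).
\item Any two paths crossing such an annulus can be joined inside it (the Annulus Lemma~\ref{l:annulus}).
\item Let $x$ lie in a cutset between two large connected sets.
Both sets cross the annulus around $x$, so by b) the annulus contains another vertex of the cutset.
Hence no vertex of the cutset is erased (Lemma~\ref{l:cutset}).
\end{enumerate}
Existence, uniqueness and \eqref{e:tail} all follow from a) and c).
Step a) is a variant of the removal of isolated islands of errors, due to G\'acs \cite{Gacs} and to Durand, Romashchenko and Shen \cite[Section~9.2]{DRS}.

\subsection{Sketch of the proof of the Annulus Lemma}

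Suppose that one annulus has two crossing components.
By rough transitivity, so does an annulus around every vertex.
Superlinear growth provides a tripod, and its three tips together produce an annulus with three crossing components.
Once every vertex has three, their number doubles each time the inner radius grows by a fixed multiple of $r$.
This contradicts polynomial growth.

The idea of replicating a bottleneck to contradict polynomial growth comes from \cite{CT}.
Our count is a finite version of the theorem that a group has at most two or infinitely many ends \cite{Hopf}, and it resembles the count of trifurcations in \cite{BK}.
Tripods in roughly transitive graphs are used in a similar spirit in \cite{BFT}.
The gain over \cite{CT} comes from the very small ratio $R/r$ that the tripod allows.
Because of it, we only ever have to avoid one ball and decouple two events.
We need no separation events, pavings, max-flow min-cut theorem, rough inverses or gluing of open paths.

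\medskip

Section~\ref{s:notation} contains the notation and two auxiliary lemmas.
Section~\ref{s:sub} proves Theorem~\ref{t:sub} and is not used afterwards.
In Section~\ref{s:main} we deduce Theorem~\ref{t:main} from the Annulus Lemma, which is proved in Section~\ref{s:annulus}.

\section{Notation and auxiliary results}\label{s:notation}

\subsection{Notation}

From now on all radii are integers.
A set of vertices is connected if the subgraph it induces is connected, and diameters are measured with $d$.
We often use that a connected set with one vertex at distance at most $t$ from $x$ and one at distance at least $t$ meets $S(x,t)$.
The constants $c,C>0$ depend only on the parameters listed in the theorem being proved.

For $0\le r<R$, consider the annulus $\Ann(x;r,R)=B(x,R)\setminus B(x,r)$.
Its \emph{branches} are its connected components that meet $S(x,R)$, and $b(x;r,R)\ge1$ is their number.
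A component containing a vertex $u$ also contains the part outside $B(x,r)$ of any geodesic from $u$ to $x$.
Therefore, for $r<t\le R$,
\begin{equation}\label{e:branches}
  \statement{a component of $\Ann(x;r,R)$ with a vertex at distance at least $t$ from $x$\\ meets $S(x,t)$, and there are at most $b(x;r,t)$ such components.}
\end{equation}
In particular, every branch meets $S(x,t)$, and $b(x;r,R)\le b(x;r,t)$.

\subsection{Branches and rough isometries}

Up to a change of radii, all vertices have the same number of branches.

\begin{Lemma}\label{l:move}
Let $G$ be $\kappa$-roughly transitive and set $K=5\kappa^3$.
For all $x,y\in V$, $r\ge1$ and $R>Kr$,
\[
  b(y;Kr,R)\ge b(x;r,KR).
\]
\end{Lemma}

\begin{proof}
Take a $\kappa$-rough isometry with $\phi(y)=x$, and set $A=\Ann(x;r,KR)$ and $A'=\Ann(y;Kr,4\kappa^2R)$.
For $u\in A'$, \eqref{e:rough} gives
\[
  r+\kappa\le5\kappa^2r-1<d\big(x,\phi(u)\big)\le4\kappa^3R\le KR-\kappa,
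\]
so the connected set $B(\phi(u),\kappa)$ lies in $A$.
Neighbors have images at distance at most $\kappa$.
Hence $\phi$ maps each component of $A'$ into a single component of $A$.

Let $D$ be a branch of $A$.
Choose $w\in D\cap S(x,\kappa(R+1))$, and then $u$ with $d(\phi(u),w)\le\kappa$.
We have $\kappa R\le d(x,\phi(u))\le\kappa(R+2)$, so \eqref{e:rough} gives $R\le d(y,u)\le4\kappa^2R$.
Thus $u\in A'$, and $\phi(u)\in D$ because $w\in B(\phi(u),\kappa)\subseteq A$.
Different branches $D$ therefore give vertices $u$ in different components of $A'$, all at distance at least $R$ from $y$.
Now apply \eqref{e:branches}.
\end{proof}

\subsection{Erasing isolated vertices}

For $k\ge1$, define the scales and annuli
\[
  L_k=2^{k^2},\qquad A_k(x)=\Ann(x;3L_k,L_{k+1}/2),
\]
and note that $L_{k+1}/2=4^kL_k$.
Given $k_0\ge1$, let $Z_{k_0}$ be either the set of closed vertices or the set of open vertices.
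For $k\ge k_0$, put
\[
  Z_{k+1}=\{x\in Z_k: A_k(x)\cap Z_k\ne\varnothing\}.
\]
An immediate induction shows that
\begin{equation}\label{e:survive}
  \statement{if $\Pi\subseteq Z_{k_0}$ and $A_j(x)$ meets $\Pi$ for all $x\in\Pi$ and $k_0\le j<k$, then $\Pi\subseteq Z_k$.}
\end{equation}
The next lemma is the only place where the decoupling inequality is used.

\begin{Lemma}\label{l:erase}
Assume $\V(c_u,d_u)$ and $\D(\alpha,c_\alpha)$ with $\alpha>d_u$, and set $\eps=(\alpha-d_u)/4$.
Let $k_0$ be large enough in terms of $c_u,d_u,\alpha,c_\alpha$.
If the bound
\begin{equation}\label{e:decay}
  \sup_{x\in V}\P[x\in Z_k]\le2^{-\eps k^3}
\end{equation}
holds for $k=k_0$, then it holds for all $k\ge k_0$.
\end{Lemma}

\begin{proof}
Since $L_{k+1}/2+L_k\le L_{k+1}$, induction shows that the event $[x\in Z_k]$ depends only on the states in $B(x,L_k)$.
If $y\in A_k(x)$, then $B(y,L_k)$ is at distance more than $2L_k$ from $x$.
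Assume \eqref{e:decay} at scale $k$.
For $k_0$ large we have $2^{-\eps k^3}\le L_k^{-\alpha}$, so
\[
  \P[x\in Z_{k+1}]\le\sum_{y\in A_k(x)}\big(\P[x\in Z_k]+c_\alpha L_k^{-\alpha}\big)\,\P[y\in Z_k]
  \le c_u(1+c_\alpha)\,L_{k+1}^{d_u}\,L_k^{-\alpha}\,2^{-\eps k^3}.
\]
The right-hand side equals $2^{-\eps k^3-4\eps k^2+O(k)}$, which is at most $2^{-\eps(k+1)^3}$ if $k_0$ is large.
\end{proof}

To pass from diameters to volumes, let $v\ge c_uL_{k_0}^{d_u}$ and let $k(v)\ge k_0$ be the largest $k$ with $c_uL_k^{d_u}\le v$.
Then
\begin{equation}\label{e:volume}
  \statement{every set of more than $v$ vertices has diameter at least $L_{k(v)}$,\\ and $k(v)^3\ge c(\log v)^{3/2}$.}
\end{equation}
In both tail bounds, smaller values of $v$ are covered by enlarging $C$.

\section{Proof of Theorem~\ref{t:sub}}\label{s:sub}

Fix $k_0$ as in Lemma~\ref{l:erase}, let $Z_{k_0}$ be the set of open vertices and take $p_{**}=2^{-\eps k_0^3}$.
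Suppose that $\diam(\C_z)\ge L_k$ with $k\ge k_0$.
For $x\in\C_z$ and $k_0\le j<k$, the cluster has a vertex at distance at least $L_{j+1}/2$ from $x$, so it meets $A_j(x)$.
By \eqref{e:survive}, $z\in Z_k$.
The theorem now follows from \eqref{e:decay} and \eqref{e:volume}.\qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

In this section and the next, $G$ is $\kappa$-roughly transitive and satisfies $\V(c_u,d_u)$ and \eqref{e:superlinear}.
We need the following geometric statement, whose proof is given in Section~\ref{s:annulus}.

\begin{Lemma}[Annulus Lemma]\label{l:annulus}
There is a constant $M=M(\kappa)$ with the following property.
If the positive integers $r,R,m$ satisfy $R\ge Mmr$ and $2^m>c_uR^{d_u}$, then $b(x;r,R)=1$ for every $x\in V$.
That is, any two vertices of $S(x,R)$ are joined by a path in $\Ann(x;r,R)$.
\end{Lemma}

The choice $r=3L_k$, $R=4^kL_k$, $m=2^k$ meets both requirements for large $k$.
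We can therefore fix $k_0$, depending only on $\kappa,c_u,d_u,\alpha,c_\alpha$, such that Lemma~\ref{l:erase} applies and
\begin{equation}\label{e:joined}
  \statement{for $k\ge k_0$ and $x\in V$, any two vertices of $S(x,L_{k+1}/2)$ are joined in $A_k(x)$.}
\end{equation}
Let $Z_{k_0}$ be the set of closed vertices and take $p_*=1-2^{-\eps k_0^3}$.
Then \eqref{e:decay} holds for all $k\ge k_0$.

Call a nonempty connected set $W\subseteq V$ \emph{sealed} if every vertex outside $W$ with a neighbor in $W$ is closed.
For example, nonempty open clusters are sealed.

\begin{Lemma}\label{l:cutset}
Let $W$ be sealed, let $U$ be a component of $V\setminus W$, and let $\Pi\neq\varnothing$ be the set of vertices of $U$ with a neighbor in $W$.
If $k\ge k_0$ and both $W$ and $U$ have diameter at least $L_k$, then $\Pi\subseteq Z_k$.
\end{Lemma}

\begin{proof}
The vertices of $\Pi$ are closed, so $\Pi\subseteq Z_{k_0}$.
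Let $x\in\Pi$ and $k_0\le j<k$.
The sets $U$ and $W$ are connected, come within distance $1$ of $x$ and have diameter at least $L_{j+1}$.
Hence both meet $S(x,L_{j+1}/2)$, and \eqref{e:joined} gives a path in $A_j(x)$ from $U$ to $W$.
The step at which this path first leaves $U$ goes to $W$, so it starts in $\Pi$.
Thus $A_j(x)$ meets $\Pi$, and \eqref{e:survive} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Uniqueness.}
Suppose that there are two infinite open clusters.
Let $W$ be one of them and let $U$ be the component of $V\setminus W$ that contains the other.
By Lemma~\ref{l:cutset}, $\bigcap_kZ_k\ne\varnothing$.
This has probability zero, by \eqref{e:decay} and because $V$ is countable.

\smallskip
\emph{Finite clusters.}
For $z\in V$ and $k\ge k_0$, let $\mathcal F_k$ be the event that $z$ belongs to a finite sealed set $W$ of diameter at least $L_k$.
On this event, choose $j\ge k$ with $L_j\le\diam(W)<L_{j+1}$.
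Since $G$ is locally finite, $V\setminus W$ has an infinite component $U$.
The corresponding set $\Pi$ lies in $B(z,L_{j+1})$, and it lies in $Z_j$ by Lemma~\ref{l:cutset}.
Therefore
\begin{equation}\label{e:sealed}
  \P(\mathcal F_k)\le\sum_{j\ge k}c_uL_{j+1}^{d_u}\,2^{-\eps j^3}\le C\,2^{-\eps k^3/2}.
\end{equation}
By \eqref{e:volume}, the event $[v<|\C_z|<\infty]$ is contained in $\mathcal F_{k(v)}$, and \eqref{e:tail} follows.

\smallskip
\emph{Existence.}
Suppose that all open clusters are finite.
The union of $B(z,L_k)$ and the open clusters meeting $B(z,L_k+1)$ is then a finite sealed set of diameter at least $L_k$.
So $\mathcal F_k$ occurs for every $k$, which has probability zero by \eqref{e:sealed}.
\end{proof}

\section{Proof of the Annulus Lemma}\label{s:annulus}

\subsection{Finding a tripod}

This is the only step that uses \eqref{e:superlinear}.

\begin{Lemma}\label{l:tripod}
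For every $s\ge1$, some sphere $S(o,s)$ contains three vertices at mutual distances at least $s$.
\end{Lemma}

\begin{proof}
By \eqref{e:superlinear}, there is $n\ge2s$ such that $|B(x,n)|>(4n+1)c_us^{d_u}$ for all $x$.
Take a geodesic $\sigma=(x_{-2n},\dots,x_{2n})$.
At most $(4n+1)c_us^{d_u}$ vertices are within distance $s$ of $\sigma$, so some vertex of $B(x_0,n)$ is not.
This ball is connected and meets $\sigma$, hence it contains a vertex $w$ with $d(w,\sigma)=s$.
Let $o=x_i$ be a vertex of $\sigma$ closest to $w$.
Then $|i|\le n+s\le2n-s$, and the vertices $x_{i-s}$, $x_{i+s}$, $w$ are as required.
\end{proof}

\subsection{Adding up branches}

Given well separated vertices on a sphere around $o$, each passes on to $o$ all but at most one of its branches.

\begin{Lemma}\label{l:add}
Let $r,\rho\ge1$, $T>\rho+r$ and $R\ge T+\rho$.
Suppose that $y_1,\dots,y_n\in S(o,\rho)$ are at mutual distances greater than $4r$, and that $b(y_i;r,R)\ge\ell$ for all $i$.
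Then
\[
  b(o;\rho+r,T)\ge(\ell-1)\,n.
\]
\end{Lemma}

\begin{proof}
Set $H=\Ann(o;\rho+r,T)$ and $H_i=\Ann(y_i;r,R)$.
By the triangle inequality, $B(o,T)\subseteq B(y_i,R)$ and $H\subseteq H_i$.
Consider the pairs $(i,D)$ in which $D$ is a branch of $H_i$ not containing $o$.
There are at least $(\ell-1)n$ of them.

Such a branch $D$ meets $S(y_i,r+1)$, which lies in $B(o,T)$.
It also meets $S(y_i,R)$, whose vertices are at distance at least $R-\rho\ge T$ from $o$.
So $D$ meets $S(o,T)$, and since $H\subseteq H_i$, it contains a whole branch of $H$.

It remains to check that two different pairs $(i,D)$ and $(j,D')$ cannot share a vertex $u\in S(o,T)$.
This is clear if $i=j$.
If $i\ne j$, take a geodesic from $o$ to $u$.
It stays in $B(y_i,R)$, starts outside $D$ and ends in $D$, so it visits $B(y_i,r)$.
Likewise it visits $B(y_j,r)$.
Both visits occur between steps $\rho-r$ and $\rho+r$ of the geodesic.
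Hence $d(y_i,y_j)\le r+2r+r$, contrary to the assumption.
\end{proof}

\subsection{Doubling the number of branches}

\begin{proof}[Proof of the Annulus Lemma]
Let $K$ be as in Lemma~\ref{l:move}, and set
\[
  M=77K^4,\qquad r_1=Kr,\qquad r_2=6Kr_1,\qquad T=6mr_2,\qquad R_1=2KT+5r_1 .
\]
Then $T\le KR_1=72K^4mr+5K^2r\le R$.
Assume for contradiction that $b(x;r,R)\ge2$ for some $x$.

\smallskip
\emph{From two branches to three.}
By Lemma~\ref{l:move} and \eqref{e:branches}, every $y\in V$ satisfies
\[
  b(y;r_1,R_1)\ge b(x;r,KR_1)\ge b(x;r,R)\ge2 .
\]
Take $o$ and three vertices of $S(o,5r_1)$ as in Lemma~\ref{l:tripod}.
Lemma~\ref{l:add}, with $\rho=5r_1$, $n=3$ and $\ell=2$, gives $b(o;6r_1,2KT)\ge3$.
Using Lemma~\ref{l:move} once more, we obtain
\begin{equation}\label{e:three}
  b(y;r_2,2T)\ge3\qquad\text{for every }y\in V.
\end{equation}

\emph{From three branches to exponentially many.}
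We show by induction that
\begin{equation}\label{e:double}
  b(o;4jr_2,T)\ge2^j\qquad\text{for }j=0,\dots,m .
\end{equation}
The case $j=0$ is trivial.
Suppose that \eqref{e:double} holds for some $j<m$, and let $\rho=(4j+3)r_2$.
In each branch of $\Ann(o;4jr_2,T)$ choose one vertex of $S(o,\rho)$.
The balls of radius $2r_2$ around the chosen vertices lie in this annulus, because $\rho+2r_2\le(4m+1)r_2<T$.
Each ball is connected, so it lies in the branch of its center.
The balls are therefore disjoint, and the chosen vertices are at mutual distances greater than $4r_2$.
By \eqref{e:three}, Lemma~\ref{l:add} applies with $\ell=3$ and gives $b(o;4(j+1)r_2,T)\ge2\cdot2^j$.

\smallskip
Taking $j=m$ in \eqref{e:double}, we find $2^m\le|S(o,T)|\le c_uR^{d_u}$, which contradicts the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
E.~Babson and I.~Benjamini.
Cut sets and normed cohomology with applications to percolation.
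\emph{Proc. Amer. Math. Soc.} 127 (1999), 589--597.

\bibitem{BFT}
I.~Benjamini, H.~Finucane and R.~Tessera.
On the scaling limit of finite vertex transitive graphs with large diameter.
arXiv:1203.5624.

\bibitem{BS96}
I.~Benjamini and O.~Schramm.
Percolation beyond $\mathbb Z^d$, many questions and a few answers.
\emph{Electron. Comm. Probab.} 1 (1996), 71--82.

\bibitem{BH57}
S.~R. Broadbent and J.~M. Hammersley.
Percolation processes I. Crystals and mazes.
\emph{Proc. Cambridge Philos. Soc.} 53 (1957), 629--641.

\bibitem{BK}
R.~M. Burton and M.~Keane.
Density and uniqueness in percolation.
\emph{Comm. Math. Phys.} 121 (1989), 501--505.

\bibitem{CT}
E.~Candellero and A.~Teixeira.
Percolation and isoperimetry on roughly transitive graphs.
arXiv:1507.07765.

\bibitem{CMT}
D.~Contreras, S.~Martineau and V.~Tassion.
Supercritical percolation on graphs of polynomial growth.
arXiv:2107.06326.

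\bibitem{DGRSY}
H.~Duminil-Copin, S.~Goswami, A.~Raoufi, F.~Severo and A.~Yadin.
Existence of phase transition for percolation using the Gaussian free field.
\emph{Duke Math. J.} 169 (2020), 3539--3563.

\bibitem{DRS}
B.~Durand, A.~Romashchenko and A.~Shen.
Fixed-point tile sets and their applications.
arXiv:0910.2415.

\bibitem{EST}
P.~Easo, F.~Severo and V.~Tassion.
Counting minimal cutsets and $p_c<1$.
arXiv:2412.04539.

\bibitem{Gacs}
P.~G\'acs.
Reliable cellular automata with self-organization.
\emph{J. Stat. Phys.} 103 (2001), 45--267.

\bibitem{HST}
I.~Hartarsky, F.~Severo and A.~Teixeira.
Weighted isoperimetry implies percolation.
arXiv:2609.07768.

\bibitem{Hopf}
H.~Hopf.
Enden offener R\"aume und unendliche diskontinuierliche Gruppen.
\emph{Comment. Math. Helv.} 16 (1944), 81--100.

\bibitem{Cut}
\emph{Isoperimetric dimension $>1$ implies $p_c<1$}, and its addendum \emph{More careful bookkeeping}.
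Notes, 2026; references [Cut26a] and [Cut26b] of \cite{HST}.

\bibitem{Tei}
A.~Teixeira.
Percolation and local isoperimetric inequalities.
arXiv:1409.5923.

\end{thebibliography}

\end{document}
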